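# Sharp bichromatic incidence bounds for every degeneracy profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lund, Purdy and Smith bounded the number of incidences between $k$ red points and $m$ hyperplanes spanned by a set of $n$ points containing the red ones. Their bound is tight in the worst case. We determine the maximum number of incidences, up to a constant factor, for every degeneracy profile of the point set. We also show that the powers of $n$ in their bound can be replaced, for every point set, by the numbers of flats it actually spans. We extend their theorem, with tight exponents, from red points to red flats of any dimension. Finally, we give an asymptotic formula with leading constant 1 for the number of spanned hyperplanes when the profile decreases rapidly.

## 1. Introduction

Fix $d\ge2$. Constants in $O,\lesssim,\gtrsim,\asymp$ depend only on $d$. We work in a real or complex projective space of any dimension. The *rank* of a flat is its dimension plus one, and the empty flat has rank 0. Let $W_s(X)$ be the number of rank-$s$ flats spanned by a finite set $X$, and let $\nu(X)=\sum_sW_s(X)$.

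Throughout, $P$ is a set of $n$ points, $W_s=W_s(P)$, and $R\subseteq P$ is a set of $k$ red points. The family $\mathcal H$ consists of $m$ flats of rank $d$ spanned by $P$. For $P\subset\mathbb R^d$ these are spanned hyperplanes. Put $I(R,\mathcal H)=\sum_{H\in\mathcal H}|R\cap H|$.

An *$i$-cover* is a family of flats of positive dimension whose dimensions sum to at most $i$. Let $a_i(X)$ be the least number of points of $X$ missed by an $i$-cover, and let $b_i(X)=\max\{a_i(X),1\}$. These parameters come from Lund's essential dimension [10]. We omit the argument when $X=P$, and call
$$n=b_0\ge b_1\ge\dots\ge b_{d-1}$$
the *profile* of $P$. Put $\Pi_s=b_0\cdots b_{s-1}$, with $\Pi_0=1$.

### Previous results

Extending the case $k=n$ of Agarwal and Aronov [1], Lund, Purdy and Smith [12] proved, for $P\subset\mathbb R^d$,
$$I(R,\mathcal H)\lesssim m^{2/3}k^{2/3}n^{(d-2)/3}+kn^{d-2}+m.\tag{1}$$
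They deduced that $W_3\gtrsim na_2^2$.

Lund [10] strengthened that consequence to $W_d\asymp\Pi_d$, provided $a_{d-1}$ exceeds a constant. Do [5] independently treated the case $a_{d-1}\gtrsim n$. Campbell, Geelen and Kroeker [3] showed that $a_{d-1}\ge1$ suffices for $d=3$ but not in general. Campbell, Kroeker and Lund [4] bounded the threshold.

A lemma in [3] gives $I(P,\mathcal H)\lesssim m+\Pi_d$ for $P\subset\mathbb C^d$. Elekes and Tóth [8] considered hyperplanes with $|P\cap H|\ge t$ and $W_{d-1}(P\cap H)\ge\gamma|P\cap H|^{d-1}$. They bounded their number by $O_\gamma(n^d/t^{d+1}+n^{d-1}/t^{d-1})$. Versions with other nondegeneracy conditions on the hyperplanes appear in [5, 11].

### New results

Define $k_j=\min\{k,b_j\}$ and
$$M_j=\frac{\Pi_{d-1}}{b_j}\quad(0\le j\le d-2),\qquad N_j=\frac{\Pi_d}{b_{j-1}b_j}\quad(1\le j\le d-1).$$

**Theorem 1.** For all $P,R,\mathcal H$,
$$I(R,\mathcal H)\lesssim m+\sum_{j=0}^{d-2}k_j\min\{m,M_j\}+\sum_{j=1}^{d-1}(mk_j)^{2/3}\min\{m,N_j\}^{1/3}.\tag{2}$$

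This is sharp for every profile. Precisely, take any integers $b_0\ge\dots\ge b_{d-1}\ge1$, $1\le k\le b_0$ and $1\le m\le k_{d-1}\Pi_{d-1}$. Then some $P\subset\mathbb R^d$ with $b_i(P)\asymp b_i$ for all $i<d$ attains (2), up to a constant factor, using at most $k$ red points and at most $m$ spanned hyperplanes.

This covers the full relevant range of $m$: by Lemma 5 below, at most $\min\{kW_{d-1},W_d\}\lesssim k_{d-1}\Pi_{d-1}$ spanned hyperplanes contain a red point.

Bound (2) always implies (1), and the theorem of [12] is the case where all $b_i\asymp n$. The gain can be polynomial. For $d=3$, profile $(n,\sqrt n,\sqrt n)$, $R=P$ and $m=n^{3/2}$, both (1) and [3] give $O(n^2)$. Theorem 1 shows that the true maximum is $\Theta(n^{5/3})$.

Put $A=\max_jk_j^2N_j$ and $B=\max_jk_jM_j$. Since the profile is nonincreasing, $M_j,N_j\le\Pi_{d-2}$. Thus (2) gives
$$\begin{gathered}I(R,\mathcal H)\lesssim m^{2/3}A^{1/3}+B+m,\\ A\le\min\{\Pi_d,k^2\Pi_{d-2}\},\qquad B\le\min\{\Pi_{d-1},k\Pi_{d-2}\}.\end{gathered}\tag{3}$$

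The next theorem needs no nondegeneracy hypothesis, although $W_s$ can be far smaller than $\Pi_s$.

**Theorem 2.** For all $P,R,\mathcal H$,
$$I(R,\mathcal H)\lesssim m^{2/3}\min\{W_d,k^2W_{d-2}\}^{1/3}+\min\{W_{d-1},kW_{d-2}\}+m.$$
In particular, $I(P,\mathcal H)\lesssim m^{2/3}W_d^{1/3}+W_{d-1}$.

The third theorem strengthens (1) even when all $b_i\asymp n$. Let $I_i(R,\mathcal H)=\sum_{H\in\mathcal H}W_i(R\cap H)$. This counts incidences between $\mathcal H$ and the rank-$i$ flats spanned by red points.

**Theorem 3.**

(a) There is $t_0=t_0(d)$ such that, for all $t\ge t_0$,
$$\sum_{H\in\mathcal H:\ |R\cap H|\ge t}\nu(R\cap H)\lesssim A/t^2+B.$$

(b) For $1\le i\le d-1$,
$$I_i(R,\mathcal H)\lesssim m^{\frac2{i+2}}\bigl(k^{i+1}n^{d-i-1}\bigr)^{\frac i{i+2}}+k^in^{d-i-1}+m.$$
For $n^{d-i-1}\le m\le k^in^{d-i}$, this order is attained in $\mathbb R^d$ with $O(n)$ points, $O(k)$ red points and $O(m)$ hyperplanes.

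Bound (1) is the case $i=1$ of (b). Part (a), with $R=P$, also implies the Elekes–Tóth bound stated above, with dependence $1/\gamma$.

Finally, let $E_d$ count the spanned rank-$d$ flats containing exactly $d$ points of $P$.

**Theorem 4.** Suppose $a_{d-1}\ge1$, and put $\delta=\max_{1\le i<d}a_i/a_{i-1}$.

(a) Both $W_d$ and $E_d$ equal $(1+O(\delta))\,a_0\cdots a_{d-1}$.

(b) There is $C_d$ such that $W_d\asymp a_0\cdots a_{d-1}$ whenever $a_{d-2}\ge C_d$.

For $d=3$, part (a) reads $W_3=na_1a_2+O(a_1^2a_2+na_2^2)$. The planar estimate goes back to Kelly and Moser [9]. Part (b) is Lund's theorem with the size requirement moved from $a_{d-1}$ to $a_{d-2}$.

**Methods.** Reducing to the plane by suitable projections comes from [1, 12], and counting hyperplanes through incidences comes from [12]. Lemma 5(a) adapts the stratified counting of [3, 10]. Lemma 6 is essentially Lund's projection argument [10], which we prove in full. The main new ingredients are Lemma 5(b) and the count of flags in Lemma 7.

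## 2. Preliminaries

We use two published results. Both hold in any ambient dimension, by generic projection.

* **Szemerédi–Trotter** ([13]; over $\mathbb C$, [14, 15]). Any $x$ points and $y$ lines have $O((xy)^{2/3}+x+y)$ incidences. For all $x,y\ge1$, some configuration in $\mathbb R^2$ has $\gtrsim(xy)^{2/3}$ incidences (see [6]).
* **Beck** ([2]; for $\mathbb C$ see [10]). A set of $x$ points, at most half of which are collinear, spans $\gtrsim x^2$ lines. Consequently, $\gtrsim x$ of its points each lie on $\gtrsim x$ spanned lines.

Write $\langle\cdot\rangle$ for span. For a flat $F$, let $X/F$ be the image of $X\setminus F$ under projection from $F$, without multiplicities. If $F$ is spanned by $P$, the flats spanned by $P/F$ correspond to the flats spanned by $P$ that contain $F$. Ranks drop by $\operatorname{rk}F$.

We always take the ambient dimension large enough that a point can be enlarged to a line. Then $a_i$ does not increase under taking subsets or projections.

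A *flag of length $s$* is a chain $\varnothing=F_0\subset F_1\subset\dots\subset F_s$ of flats spanned by $P$, with $\operatorname{rk}F_h=h$. Its *top* is $F_s$.

## 3. Three lemmas

For $0\le l\le d-1$, fix an $l$-cover $\mathcal G_l$ missing exactly $a_l$ points of $P$. Note that $\mathcal G_0=\varnothing$. The *level* of $p\in P$ is the largest $l$ such that $\mathcal G_l$ misses $p$. The number of points of level at least $l$ is at most
$$a_l+\dots+a_{d-1}\le d\,b_l.\tag{4}$$

For each point of level $j$ and each $l>j$, choose a member of $\mathcal G_l$ containing it. Partition $P$ according to the level and these choices. This gives $O(1)$ *classes*. A class $T$ of level $j$ lies in a single member of $\mathcal G_l$ for every $l>j$, and $|R\cap T|\lesssim k_j$.

**Lemma 5.**

(a) For $s\le d$, there are $O(\Pi_s)$ flags of length $s$. In particular, $W_s\lesssim\Pi_s$.

(b) Let $T$ be a class of level $j$, and consider flags of length $d-2$ with top $F$. The number for which $T/F$ has rank at least 2 is $O(M_{\min\{j,d-2\}})$. The number for which $T/F$ has rank at least 3 is $O(N_j)$ if $j\ge1$, and zero if $j=0$.

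*Proof.* Fix a set $S$ of $O(1)$ points, not necessarily in $P$, containing a basis of every member of every $\mathcal G_l$. Given a flag, choose $p_h\in F_h\setminus F_{h-1}$ from $S$ if possible. Otherwise choose it from $P$ and call it *free*. The points $p_h$ are independent and determine the flag.

Each $\Gamma\in\mathcal G_l$ contains at most $\dim\Gamma$ free points. Indeed, suppose it contains $\dim\Gamma+1$, the last being $p_h$. Then $\Gamma\subseteq F_h$ and $\Gamma\not\subseteq F_{h-1}$. So $S$ meets $F_h\setminus F_{h-1}$, contradicting that $p_h$ is free.

Hence at most $l$ free points have level less than $l$. List the free points as $q_1,q_2,\dots$ in nondecreasing order of level. Then $q_h$ has level at least $h-1$. This list determines the flag up to $O(1)$ choices. Now (4) proves (a), with shorter lists covered because every $b_l\ge1$.

For (b), a class of level 0 is collinear, so its projections have rank at most 2. For $j=d-1$, both claims follow from (a). It remains to treat the condition $\operatorname{rk}(T/F)\ge u+1$, where $u\in\{1,2\}$ and $u-1\le j\le d-2$.

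For each $l>j$, take $\Gamma\in\mathcal G_l$ containing $T$. Then
$$\operatorname{rk}(\Gamma\cap F)=\operatorname{rk}\Gamma-\operatorname{rk}(\Gamma/F)\le\dim\Gamma-u.$$
So at most $l-u$ free points have level less than $l$. Thus $q_h$ has level at least $h-1+u$ whenever $h-1+u>j$.

The successive lower bounds for the levels of $q_1,q_2,\dots$ are therefore the $d-2$ numbers in
$$\{0,\dots,d-3+u\}\setminus\{j-u+1,\dots,j\}.$$
The product of the corresponding $b_l$ is $M_j$ for $u=1$ and $N_j$ for $u=2$. Apply (4). ∎

**Lemma 6.** Let $1\le s\le d$ and $a_s(X)\ge1$. There is a partition $X=Y\sqcup Z$, with $|Z|=a_s(X)$, such that the following hold.

(a) For every $p\in Z$, at most $s^2$ points of $Y$ share their image in $Y/p$ with another point of $Y$. Moreover, for $0\le i<s$,
$$a_i(X)-|Z|-2s^2\le a_i(Y/p)\le a_i(X).$$

(b) There are $\gtrsim|Z|$ points $p\in Z$ such that $b_i(X/p)\gtrsim b_i(X)$ for all $0\le i<s$.

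*Proof.* Take an optimal $s$-cover $\mathcal G$ of $X$. We may assume its members are disjoint, since two intersecting members can be replaced by their span. Let $Y$ be the covered points and $Z$ the rest. Fix $p\in Z$.

A line through $p$ meets each member of $\mathcal G$ at most once. At most one such line meets two given members. Otherwise two such lines would span a plane meeting both members in lines, and the members would intersect. This proves the first assertion of (a).

Next let $\Lambda\ni p$ be a flat of positive dimension. We claim that
$$\sum_{\Gamma\in\mathcal G:\ \Gamma\cap\Lambda\ne\varnothing}\dim(\Gamma\cap\Lambda)\le\dim\Lambda-1.\tag{5}$$
The span of $\Lambda$ and these members has dimension at most
$$\dim\Lambda+\sum\bigl(\dim\Gamma-\dim(\Gamma\cap\Lambda)\bigr).$$
If (5) failed, replacing these members by that span would give an $s$-cover containing $Y\cup\{p\}$. This contradicts optimality.

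Let $\mathcal G_\Lambda$ consist of the intersections $\Gamma\cap\Lambda$ of positive dimension. By (5), it is a $(\dim\Lambda-1)$-cover. It misses at most $s$ points of $Y\cap\Lambda$.

Now let $i<s$, and take an $i$-cover of the quotient that misses at most $z$ points of $Y/p$. Write its members as $\Lambda/p$, with $p\in\Lambda$. At most $z+s^2$ points of $Y$ lie outside all these $\Lambda$. So the union of the families $\mathcal G_\Lambda$ is an $i$-cover missing at most $z+2s^2$ points of $Y$, and
$$a_i(Y)\le z+2s^2.\tag{6}$$
Taking $z=a_i(Y/p)$ and using $a_i(X)\le a_i(Y)+|Z|$ proves (a).

For (b), use an optimal $i$-cover of $X/p$, with $z=a_i(X/p)$. In the union above, replace one family $\mathcal G_\Lambda$ by $\Lambda$ itself. The result is an $s$-cover, so it misses at least $|Z|$ points of $X$. Therefore $|Z\cap\Lambda|\le z+2s^2$ for each $\Lambda$, and
$$|Z/p|\le z+i(z+2s^2).$$
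Together with (6), this gives
$$b_i(X/p)\gtrsim a_i(Y)+|Z/p|.\tag{7}$$

Suppose some line contains at least half of $Z$. Adding it to an optimal $i$-cover of $Y$ gives an $s$-cover, so $a_i(Y)\ge|Z|/2$ for every $i<s$. If there is no such line, Beck's theorem gives $\gtrsim|Z|$ points $p\in Z$ with $|Z/p|\gtrsim|Z|$.

In either case, for $\gtrsim|Z|$ points $p$ and all $i<s$, the right side of (7) is $\gtrsim a_i(Y)+|Z|\ge a_i(X)=b_i(X)$. ∎

**Lemma 7.** Let $H$ be a rank-$d$ flat spanned by $P$, and let $\varnothing\ne X\subseteq P\cap H$. Then $H$ contains $\gtrsim b_1(X)\cdots b_{d-2}(X)$ flags of length $d-2$ whose tops $F$ satisfy $|X/F|\gtrsim|X|$. In particular, it contains at least one.

*Proof.* We induct on $d$. For $d=2$, use the flag of length zero. Let $d\ge3$.

If $X$ lies on a line, the product is 1. Choose $p\in(P\cap H)\setminus\langle X\rangle$. Then $|X/p|=|X|$. Apply induction to $P/p$, $H/p$ and $X/p$, and lift the resulting flag to one beginning with $p$.

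Otherwise, let $s\in\{1,\dots,d-2\}$ be largest with $a_s(X)\ge1$. Lemma 6(b) gives $\gtrsim b_s(X)$ points $p\in X$ with $b_i(X/p)\gtrsim b_i(X)$ for all $i<s$. In particular, $|X/p|\gtrsim|X|$. For each such $p$, induction gives $\gtrsim b_1(X)\cdots b_{s-1}(X)$ suitable flags beginning with $p$. Different points $p$ give different flags, and $b_i(X)=1$ for $s<i\le d-2$. ∎

## 4. The upper bounds in Theorems 1 and 3

**Proof of (2).** It suffices to bound $I(R\cap T,\mathcal H)$ for one class $T$. Let $j$ be its level, and put $j'=\min\{j,d-2\}$.

Flats containing fewer than a suitable constant number of points of $R\cap T$ contribute $O(m)$. To every other $H$, assign one flag from Lemma 7, applied to $X=R\cap T\cap H$. Its top $F$ satisfies $|X/F|\gtrsim|X|$ and $|X/F|\ge2$.

Suppose $m_\phi\ge1$ flats are assigned to the flag $\phi$, with top $F$. They project from $F$ to distinct lines. Their incidences with $R\cap T$ are, up to a constant factor, at most the incidences of these lines with $Q_\phi=(R\cap T)/F$.

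If $Q_\phi$ is collinear, then $m_\phi=1$ and the contribution is $O(k_j)$. Otherwise Szemerédi–Trotter bounds the contribution by
$$O\bigl((m_\phi k_j)^{2/3}+k_j+m_\phi\bigr).$$

By Lemma 5(b), $O(\min\{m,M_{j'}\})$ flags are used. Of these, $O(\min\{m,N_j\})$ have noncollinear $Q_\phi$, and none do if $j=0$. Since $\sum m_\phi\le m$, Hölder's inequality gives
$$I(R\cap T,\mathcal H)\lesssim m+k_j\min\{m,M_{j'}\}+(mk_j)^{2/3}\min\{m,N_j\}^{1/3}.$$
The last term is absent for $j=0$. As $k_j\le k_{j'}$, this proves (2). ∎

**Proof of Theorem 3(a).** Let $X=R\cap H$ have at least $t$ points. Lemma 5(a), applied to $X$, and $W_d(X)\le1$ give
$$\nu(X)\lesssim|X|\,b_1(X)\cdots b_{d-2}(X).$$
For each flag $\phi$ from Lemma 7, with top $F$, choose a class $T$ with $|(X\cap T)/F|\gtrsim|X|$. Summing over the chosen pairs gives
$$\nu(X)\lesssim\sum_{(\phi,T)}|(X\cap T)/F|.$$

Now sum over $H$ and exchange the order of summation. Fix $(\phi,T)$, with $T$ of level $j$. Its total contribution $J$ counts incidences between $Q=(R\cap T)/F$ and distinct lines, each containing $\gtrsim t$ points of $Q$. There are $O(J/t)$ such lines, so
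$$J\lesssim(k_jJ/t)^{2/3}+k_j+J/t.$$

For $t_0$ large, this gives $J\lesssim k_j^2/t^2+k_j$. Also, each line then contains at least two points of $Q$. So $J=0$ if $Q$ has rank less than 2, and $J\lesssim k_j$ if $Q$ has rank 2. Lemma 5(b) now bounds the total by $O(A/t^2+B)$. ∎

**Proof of the upper bound in Theorem 3(b).** We may take $t_0$ to work for all ranks up to $d$. Let $t\ge t_0$. The flats $H$ for which $R\cap H$ has rank at most $i$, or fewer than $t$ points, contribute at most $mt^i$.

For any other $H$, the flat $G=\langle R\cap H\rangle$ has rank $r\in\{i+1,\dots,d\}$, and $R\cap G=R\cap H$. Each such $G$ lies in at most $n^{d-r}$ members of $\mathcal H$. Apply (a) with $(P,d)$ replaced by $(R,r)$, so that $A\le k^r$ and $B\le k^{r-1}$. With $D=n^{d-i-1}$, we obtain
$$I_i\lesssim mt^i+\sum_{r=i+1}^dn^{d-r}\Bigl(\frac{k^r}{t^2}+k^{r-1}\Bigr)\lesssim mt^i+\frac{Dk^{i+1}}{t^2}+Dk^i.$$
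Take $t=\max\{t_0,\tau\}$, where
$$\tau=(Dk^{i+1}/m)^{1/(i+2)}.\tag{8}$$
This gives $I_i\lesssim m\tau^i+Dk^i+m$, which is the stated bound. ∎

## 5. Proof of Theorem 4

Here $\Pi_d=a_0\cdots a_{d-1}$ and $1\ge\delta\ge a_{d-1}/a_{d-2}\ge1/a_{d-2}$. Both inductions below start from the identity $E_1=W_1=n$.

**Part (a), upper bound on $W_d$.** Suppose a spanned rank-$d$ flat contains no member of any $\mathcal G_l$. A basis for it from $P$ then has at most $l$ points of level less than $l$, for each $l$. Sort the basis by level. By (4), the number of such flats is at most
$$\prod_{l=0}^{d-1}(a_l+\dots+a_{d-1})\le(1+d\delta)^d\,\Pi_d.$$
Every other spanned rank-$d$ flat is the span of a member of some $\mathcal G_l$ and a spanned flat of rank at most $d-2$. By Lemma 5(a), there are $O(\Pi_{d-2})=O(\delta\Pi_d)$ of these.

**Part (a), lower bound on $E_d$.** We may assume that $\delta$ is small. Apply Lemma 6 to $P$ with $s=d-1$, and fix $p\in Z$. For $i\le d-2$ we have $|Z|+2s^2\lesssim a_{d-1}\le\delta a_i$. Hence
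$$a_i(Y/p)=(1+O(\delta))a_i.$$
By induction, $Y/p$ spans at least $(1-O(\delta))\Pi_{d-1}$ flats of rank $d-1$ containing exactly $d-1$ of its points.

Discard those containing a point with several preimages in $Y$. There are $O(1)$ such points. Each lies on at most $W_{d-2}(Y/p)\lesssim\Pi_{d-2}\le\delta\Pi_{d-1}$ of the flats.

Lift the remaining flats and sum over $p\in Z$. We obtain at least $(1-O(\delta))\Pi_d$ pairs $(p,H)$, where $H\ni p$ is a spanned rank-$d$ flat with $|H\cap Y|=d-1$.

If $H$ contains a second point $q\in Z$, it is the span of $p$, $q$ and a spanned flat of rank $d-2$. The number of such pairs $(p,H)$ is $O(a_{d-1}^2\Pi_{d-2})=O(\delta\Pi_d)$. The remaining pairs give distinct flats with exactly $d$ points. Since $E_d\le W_d$, part (a) follows.

**Part (b).** The upper bound is Lemma 5(a). For the lower bound, colour red the points given by Lemma 6(b) with $s=d-1$. Then $|R|\asymp a_{d-1}$.

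If $C_d$ is large, the inductive hypothesis applies to $P/p$ for every $p\in R$. It gives $W_{d-1}(P/p)\gtrsim\Pi_{d-1}$. Taking $\mathcal H$ to be all spanned rank-$d$ flats, (3) yields
$$\Pi_d\lesssim I(R,\mathcal H)\lesssim W_d^{2/3}\Pi_d^{1/3}+\Pi_d/a_{d-2}+W_d.$$
The implied constants do not depend on $C_d$. For $C_d$ large, the middle term can be absorbed, and $W_d\gtrsim\Pi_d$. ∎

## 6. Proof of Theorem 2

Let $C=\max\{1,C_2,\dots,C_d\}$. If $a_{d-1}\ge C$, Theorem 4(b) gives $W_s\asymp\Pi_s$ for all $s\le d$, and (3) proves the theorem.

Suppose $a_{d-1}<C$. We use induction on $d$. For $d=2$, every line but one contains $O(1)$ points of $P$. So $I(R,\mathcal H)\lesssim k+m$, which suffices.

Let $d\ge3$. Form $U\subseteq P$ from the points missed by $\mathcal G_{d-1}$, together with one point of $P$ from each member of $\mathcal G_{d-1}$ that meets $P$. Then $|U|=O(1)$.

Every $H\in\mathcal H$ meets $U$. Indeed, take a basis for $H$ from $P$. Either it includes a missed point, or some $\Gamma\in\mathcal G_{d-1}$ contains $\dim\Gamma+1$ of its points, in which case $\Gamma\subseteq H$. We may therefore assume that all members of $\mathcal H$ contain one point $p\in P$, and that each meets $R$.

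For each $H$, Lemma 7 gives a spanned flat $F\subset H$ of rank $d-2$ with $|(R\cap H)/F|\gtrsim|R\cap H|$. Split $\mathcal H$ into two families.

*Flats with $p\in F$.* Here $|(R\cap H)/p|\gtrsim|R\cap H|$. Apply the inductive hypothesis to $P/p$, $R/p$ and the flats $H/p$. Since $|R/p|\le k$ and $W_{s-1}(P/p)\le W_s(P)$, their contribution satisfies the required bound.

*Flats with $p\notin F$.* Consider the flats $G=\langle F,x\rangle$ with $x\in(R\cap H)\setminus F$. There are $\gtrsim|R\cap H|$ of them, and at most one contains $p$. Each of the others determines $H$, since $H=\langle G,p\rangle$.

Every such $G$ is a spanned rank-$(d-1)$ flat containing a red point. There are at most $\min\{W_{d-1},kW_{d-2}\}$ such flats. So this family contributes $O(\min\{W_{d-1},kW_{d-2}\}+m)$.

This proves the first bound. The second follows because $m\le W_d$. ∎

## 7. Sharpness

We use a variant of Edelsbrunner's construction [6, 12], which we call *coning*. Let $V$ be a coordinate subspace of $\mathbb R^d$, and let $G=\{f=1\}$ be a hyperplane of $V$, with $f$ linear. On each axis $h$ outside $V$, choose a point with coordinate $\xi_h\ne0$. These points and $G$ span the hyperplane
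$$f(x)+\sum_hx_h/\xi_h=1.$$
This hyperplane determines $G$ and the chosen points.

### Sharpness of Theorem 1

Take lines $L_0,\dots,L_{d-1}$ such that every flat of dimension $e$ contains at most $e$ of them. Put $b_h+d$ points on $L_h$, avoiding the origin. On a coordinate axis, use only finite points.

This set has the required profile. The cover $L_0,\dots,L_{h-1}$ misses $O(b_h)$ points. Conversely, for any $h$-cover, one of $L_0,\dots,L_h$ lies in no member. At most $h$ points of that line are covered, so at least $b_h$ points are missed.

It suffices to attain each term of (2) separately.

*The term $m$.* Let the $L_h$ be the coordinate axes, and colour $k_{d-1}$ points of $L_{d-1}$ red. Choosing a red point and one point on every other axis gives at least $k_{d-1}\Pi_{d-1}\ge m$ distinct hyperplanes. Keep $m$ of them.

*The term $k_j\min\{m,M_j\}$, for $j\le d-2$.* Use the axes, but replace $L_j$ by the line at infinity of the plane spanned by axes $j$ and $d-1$. The lines are now the edges of a tree on $d+1$ projectively independent points. Any $e+1$ edges touch at least $e+2$ vertices, so the condition on the lines holds.

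Colour $k_j$ points of $L_j$ red. Join $L_j$ to one point on each $L_h$ with $h\le d-2$ and $h\ne j$. This gives at least $M_j$ distinct spanned hyperplanes, each containing all red points. Keep $\min\{m,M_j\}$ of them. A projective transformation moves the configuration into $\mathbb R^d$.

*The term $(mk_j)^{2/3}N^{1/3}$, where $N=\min\{m,N_j\}$.* Use the axes, and put $q=\lfloor m/N\rfloor$. In the plane $V=\langle L_{j-1},L_j\rangle$, add $k_j$ red points and choose $q$ lines with $\gtrsim(k_jq)^{2/3}$ incidences. By translation, assume that none of these lines passes through the origin.

The profile keeps its order of magnitude. For $h\le j$, we added at most $b_h$ points. For $h>j$, replace $L_{j-1}$ and $L_j$ by $V$ in the cover.

Discard lines with fewer than two red points, losing at most $q$ incidences. Cone the remaining lines with $N$ different choices of points on the other axes. This gives at most $m$ spanned hyperplanes and at least
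$$c(mk_j)^{2/3}N^{1/3}-m$$
incidences, for a constant $c>0$. Either this construction or the first one therefore attains the term. ∎

### Sharpness of Theorem 3(b)

Keep $D=n^{d-i-1}$ and $\tau$ from (8). We must attain each of $m$, $Dk^i$ and $m\tau^i$.

For $m$, take $k+d$ red and $n+d$ blue points in general position. They span $\gtrsim k^in^{d-i}\ge m$ hyperplanes containing $i$ red points. Keep $\asymp m$ of them.

For the other two terms, place the red points in $V=\mathbb R^{i+1}$, and put $n$ nonzero blue points on each remaining axis. Coning multiplies both the number of hyperplanes and $I_i$ by $D$.

For $Dk^i$, put $k+d$ red points in general position within one hyperplane of $V$ avoiding the origin. After coning, this uses $D\le m$ hyperplanes.

For $m\tau^i=Dk^{i+1}/\tau^2$, we may assume $1\le\tau\le\sqrt k$, since otherwise another term dominates. We use a higher-dimensional form of Elekes's grid [7]. For a large constant $K=K(d)$, put
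$$u=\lceil K\tau^{1/i}\rceil,\qquad v=\lceil k\tau^{-(i+1)/i}\rceil.$$
Both quantities being rounded are at least 1. Write $[u]=\{1,\dots,u\}$. Take the red set $[u]^i\times[(i+1)uv]$ and the hyperplanes of $V$ given by
$$y=\alpha\cdot x+\beta,\qquad\alpha\in[v]^i,\quad\beta\in[uv].$$
There are $\asymp u^{i+1}v\asymp k$ red points and $uv^{i+1}\asymp k^{i+1}\tau^{-(i+2)}=m/D$ hyperplanes.

Each hyperplane avoids the origin and is spanned by a red affine copy of $[u]^i$. An $(i-1)$-cover contains at most $(i-1)u^{i-1}\le u^i/2$ points of this copy. So the copy spans $\gtrsim u^{i^2}\asymp\tau^i$ flats of rank $i$, by Theorem 4(b) for $i\ge2$ and trivially for $i=1$.

After coning there are $\asymp m$ hyperplanes, and $I_i\gtrsim m\tau^i$. ∎
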